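\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Orders at Infinity and Subgroups of Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group of the one-ended surface of infinite genus is known to contain every countable group. We prove that it contains the mapping class group of every orientable surface as a closed subgroup. Its closed subgroups are exactly the Polish groups having an open subgroup that embeds topologically in the group of order automorphisms of $\Q$. The proof extracts an order from the circle at infinity of one surface and builds a second surface from that order. We also show that the mapping class group of an infinite-genus surface without planar ends need not contain every countable group, and we determine which surfaces with countably many ends have this property.
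\end{abstract}

\maketitle

\section{Introduction}

J.~Winkelmann~\cite{Wi} and D.~Allcock~\cite{Al} realize an arbitrary countable group as a group of symmetries of a hyperbolic surface. T.~Aougab, P.~Patel and N.~Vlamis~\cite{APV} study which topological surfaces can be used. Among surfaces of infinite genus without planar ends, every finite group occurs on every surface, and every countable group occurs if the space of ends is self-similar. On the other hand, only virtually cyclic isometry groups occur if the number of ends is finite and at least two. In particular, if $L$ is the one-ended surface of infinite genus (the Loch Ness monster), its mapping class group $\Map(L)$ contains every countable group.

A group of mapping classes need not preserve any metric, so these results leave two questions open.
\begin{enumerate}
\item[(A)] Does $\Map(L)$ contain the mapping class group of every surface?
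\item[(B)] If $S$ has infinite genus and no planar ends, must $\Map(S)$ contain every countable group?
\end{enumerate}
We recall both from the problem list~\cite{K3} and quote them from memory. The closest work on~(A) known to us is that of J.~Aramayona, C.~Leininger and A.~McLeay~\cite{ALM}. They obtain continuous injections between big mapping class groups by lifting to covers, using a distinguished puncture to single out a lift.

We prove that the answer to~(A) is yes, and we characterize the closed subgroups of $\Map(L)$ (Corollary~\ref{char}). The starting point is the theorem of J.~Cantwell and L.~Conlon~\cite{CC} that, for a hyperbolic metric without half planes, the lifts of any homeomorphism extend to the circle at infinity and these extensions determine its isotopy class. No bound on distortion is involved. A mapping class is thus recorded by an order-preserving permutation of a countable subset of the circle. We keep this order, discard the surface, and construct a different surface on which the same group acts.

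The answer to~(B) is no. The mapping class group of the two-ended surface without planar ends does not even contain the lamplighter group $(\Z/2)\wr\Z$ (Corollary~\ref{finends}). For surfaces with countably many ends, planar or not, we obtain a complete answer: $\Map(S)$ contains every countable group if and only if $S$ has infinite genus and exactly one end has a finite orbit (Theorem~\ref{class}). For uncountable end spaces we give a sufficient condition and an obstruction, but not a classification.

All surfaces are connected, oriented, second countable and, unless they are pieces in a construction, without boundary. The group $\Map(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms and carries the quotient of the compact-open topology. We write $E(S)$ for the space of ends. The group $\Aut(\Q)$ of order automorphisms of $\Q$ has the topology in which the pointwise stabilizers of finite sets form a neighborhood basis of the identity.

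\begin{definition}
A Polish group is \emph{locally ordered} if it has an open subgroup that is isomorphic, as a topological group, to a subgroup of $\Aut(\Q)$.
\end{definition}

\begin{remark}
Every countable discrete group is locally ordered, since its trivial subgroup is open. A closed subgroup of a locally ordered group is locally ordered.
\end{remark}

\begin{definition}
A surface $S$ is \emph{universal} if, for every surface $S'$, the topological group $\Map(S')$ is isomorphic to a closed subgroup of $\Map(S)$.
\end{definition}

\begin{example}\label{piece}
The following piece turns order automorphisms into homeomorphisms. Let $C\subset[0,1]$ be the middle-thirds Cantor set and put
$$P=\bigl((0,1)\times(0,1)\bigr)\cup\bigl(([0,1]\sm C)\times\{0\}\bigr).$$
This is a simply connected surface with boundary. Its boundary components, which we call \emph{gaps}, form a locally finite family in $P$ and are ordered like $\Q$. An order automorphism of the set of gaps determines an increasing homeomorphism $\varphi$ of $[0,1]$ that is affine on each gap. The maps $\varphi\times\id$ define an action of $\Aut(\Q)$ on $P$. This is Denjoy's device of opening points into intervals. It was used to construct subgroups of a big mapping class group by D.~Calegari and L.~Chen~\cite{CaCh}.
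\end{example}

\section{The Ideal Boundary and Invariant Orders}

\begin{theorem}\label{locord}
The mapping class group of every surface is locally ordered.
\end{theorem}

If $S$ has finite type, $\Map(S)$ is countable and discrete. For the rest of this section, $S$ has infinite type. We need two known results. For the first, see~\cite[Section~4]{AV}. A simple closed curve is \emph{essential} if it bounds neither a disk nor a once-punctured disk.

\begin{proposition}\label{topology}
The group $\Map(S)$ is Polish. The subgroups fixing each of finitely many isotopy classes of essential simple closed curves form a neighborhood basis of the identity.
\end{proposition}

The second collects Theorems~3.1, 4.1 and~5.8 of~\cite{CC}, together with the density lemma in Section~3 of that paper.

\begin{theorem}[Cantwell--Conlon]\label{CCthm}
The surface $S$ has a complete hyperbolic metric containing no half plane. For such a metric:
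\begin{enumerate}
\item the set $Z$ of fixed points of hyperbolic deck transformations is dense in the circle at infinity $S^1_\infty$;
\item every lift of a homeomorphism of $S$ extends to a homeomorphism of the closed disk;
\item a homeomorphism is isotopic to the identity if and only if one of its lifts extends by the identity on $S^1_\infty$.
\end{enumerate}
\end{theorem}

Fix such a metric and let $\pi$ be the deck group. Let $\widehat G$ be the group of homeomorphisms of $S^1_\infty$ induced by lifts of orientation-preserving homeomorphisms of $S$. By Theorem~\ref{CCthm} there is an exact sequence
$$1\longrightarrow\pi\longrightarrow\widehat G\longrightarrow\Map(S)\longrightarrow1.$$
Each point of $Z$ is the attracting fixed point $\alpha^+$ of a unique primitive hyperbolic element $\alpha\in\pi$. For $g\in\widehat G$ we have $g(\alpha^+)=(g\alpha g^{-1})^+$. Hence $\widehat G$ preserves $Z$, and $g$ fixes $\alpha^+$ if and only if it commutes with $\alpha$.

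Choose noncommuting primitive hyperbolic elements $a,b\in\pi$. Let $\Phi$ range over the finite sets of primitive hyperbolic elements that contain $a$ and $b$. Write $\widehat V_\Phi$ for the centralizer of $\Phi$ in $\widehat G$ and $V_\Phi$ for its image in $\Map(S)$. No nontrivial element of $\pi$ commutes with both $a$ and $b$, so $\widehat V_\Phi\to V_\Phi$ is an isomorphism.

\begin{lemma}\label{basis}
The subgroups $V_\Phi$ are open and form a neighborhood basis of the identity in $\Map(S)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a map of a finite bouquet of circles into $S$ whose loops represent $\Phi$. Let $\varepsilon>0$ be less than the injectivity radius at every point of the image of $\kappa$. If a homeomorphism $h$ moves each point of this image by less than $\varepsilon$, short geodesic segments give a homotopy from $\kappa$ to $h\circ\kappa$. Thus $h$ acts on the subgroup generated by $\Phi$ as conjugation by an element of $\pi$, and some lift of $h$ commutes with $\Phi$. So $V_\Phi$ is open.

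An essential simple closed curve is represented by a primitive hyperbolic element. If $\Phi$ contains such an element, $V_\Phi$ fixes the isotopy class of the curve. Now apply Proposition~\ref{topology}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{locord}]
Let $V=V_{\{a,b\}}$ and identify it with $\widehat V_{\{a,b\}}$. This open subgroup fixes $a^+$ and preserves the orientation of the circle. It therefore acts by order automorphisms on the countable set $Z\sm\{a^+\}$, which is dense in the line $S^1_\infty\sm\{a^+\}$ and so is order isomorphic to $\Q$. The action is faithful because $Z$ is dense. The pointwise stabilizers of finite subsets are precisely the groups $V_\Phi$. By Lemma~\ref{basis}, the map $V\to\Aut(\Q)$ is a homeomorphism onto its image.
\end{proof}

\begin{remark}
Ordering mapping classes by their action at infinity is an idea of Nielsen and Thurston; see~\cite{SW} for surfaces with boundary. Here there is no boundary to fix, and the order is available only on an open subgroup. The next section passes from that subgroup to the whole group.
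\end{remark}

\section{Actions on Ordered Graphs}

Our graphs are directed and may have loops and multiple edges. The \emph{star} of a vertex is the set of half-edges at that vertex. A half-edge \emph{leads to} the vertex at the other end of its edge. An \emph{ordered graph} is a countable graph with a linear order on each star. Its automorphisms are required to preserve the directions and the orders.

\begin{theorem}\label{graph}
Every locally ordered Polish group $G$ acts by automorphisms on an ordered graph $\Gamma$ with the following properties.
\begin{enumerate}
\item Each star is order isomorphic to $\Q$. The half-edges in any nonempty open interval of a star lead to infinitely many different vertices.
\item There are infinitely many vertices, and deleting finitely many of them leaves a connected graph.
\item Edge stabilizers are open, and every neighborhood of the identity in $G$ contains an edge stabilizer.
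\item There are infinitely many orbits of edges. For each edge there are infinitely many others with the same initial and terminal vertices.
\end{enumerate}
\end{theorem}

Fix an open subgroup $V\le G$ and a topological embedding $V\to\Aut(\Q)$. The vertices of $\Gamma$ will have stabilizers conjugate to $V$. The difficulty is that an edge must fit into an invariant order at both of its ends.

\begin{definition}
A subgroup $W$ of a group $U$ is \emph{convex} in $U$ if $U/W$ has a $U$-invariant linear order.
\end{definition}

\begin{lemma}\label{trans}
If $W$ is convex in $W_1$ and $W_1$ is convex in $U$, then $W$ is convex in $U$.
\end{lemma}

\begin{proof}
Compare two points of $U/W$ first by their images in $U/W_1$. If both have image $uW_1$, translate them by $u^{-1}$ and compare them in $W_1/W$. The result does not depend on the representative $u$, because the order on $W_1/W$ is $W_1$-invariant. The order so defined is $U$-invariant.
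\end{proof}

\begin{lemma}\label{common}
Let $g\in G$ and let $O$ be a neighborhood of the identity. There is an open subgroup $W\subset O\cap V\cap gVg^{-1}$ that is convex in both $V$ and $gVg^{-1}$.
\end{lemma}

\begin{proof}
The stabilizer in $V$ of a point of $\Q^n$ is open, and the lexicographic order on $\Q^n$ shows that it is convex. These stabilizers form a neighborhood basis of the identity. By conjugation, $V'=gVg^{-1}$ also has a basis of open convex subgroups. Choose open subgroups $W_1$, convex in $V$, and $W_2$, convex in $V'$, both contained in $O\cap V\cap V'$. Put $W=W_1\cap W_2$.

Since $W_1\subset V'$, the group $W_1$ acts on the ordered set $V'/W_2$, and $W$ is the stabilizer of the trivial coset. Thus $W$ is convex in $W_1$, and hence in $V$ by Lemma~\ref{trans}. The argument for $V'$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
Open subgroups of $G$ have countable index. Choose a sequence $(g_j)_{j\in\N}$ meeting every coset in $G/V$, with repetitions allowed, and a neighborhood basis $(O_j)_{j\in\N}$ of the identity. Let $W_j$ be given by Lemma~\ref{common} for $g_j$ and $O_j$.

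The vertex set is $(G/V)\times\N$. We call the second coordinate the \emph{level}. For all $j,m,n,q\in\N$ and each coset $xW_j$, there is an edge
$$(j,xW_j,m,n,q)\quad\text{from}\quad(xV,m)\quad\text{to}\quad(xg_jV,n).$$
Its endpoints are well defined because $W_j\subset V\cap g_jVg_j^{-1}$. The group $G$ acts on the cosets by left multiplication and fixes the other coordinates. Properties~(3) and~(4) are immediate.

The edges leaving $(V,m)$ have cosets $vW_j$, and those arriving there have cosets $vg_j^{-1}W_j$, where $v\in V$. As a $V$-set, the star of $(V,m)$ is therefore $\Omega\times\N^2$, where
$$\Omega=\bigsqcup_{j\in\N}\Bigl(V/W_j\ \sqcup\ V/(g_j^{-1}W_jg_j)\Bigr).$$
The coordinates $(n,q)\in\N^2$ record the level to which the half-edge leads and the last index of its edge. Both $W_j$ and $g_j^{-1}W_jg_j$ are convex in $V$. Placing the summands one after another gives a $V$-invariant linear order on $\Omega$.

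Order $\N^2$ by a bijection with $\Q$ that carries each set $\{n\}\times\N$ to a dense set. Give $\Omega\times\N^2$ the lexicographic order, comparing in $\Omega$ first. This order is $V$-invariant, dense and without endpoints. Every nonempty open interval contains half-edges leading to every level. Translating by $G$ gives well-defined invariant orders on all the stars, and~(1) holds.

Finally, a finite set of vertices misses some level $n$. Any two vertices of level $n$ are adjacent, and every vertex is adjacent to one of level $n$. This proves~(2).
\end{proof}

\section{The Basic Embedding Theorem}

By a \emph{copy} of a compact open set of ends we mean another compact open set of ends, homeomorphic to it by a map that matches planar ends with planar ends and nonplanar ends with nonplanar ends.

\begin{definition}
An end $x$ of $S$ is \emph{absorbing} if it is nonplanar and, for every neighborhood $O$ of $x$ in $E(S)$, every compact open subset of $E(S)\sm\{x\}$ has a copy in $O\sm\{x\}$.
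\end{definition}

The end of $L$ is absorbing. So is every end of the surface with a Cantor set of ends, all nonplanar. The condition is a form of the radial symmetry used in~\cite{APV}.

\begin{theorem}\label{embed}
Let $S$ have an absorbing end and let $G$ be a locally ordered Polish group. Then $G$ acts on $S$ by orientation-preserving homeomorphisms in such a way that the induced map $G\to\Map(S)$ is a topological isomorphism onto a closed subgroup.
\end{theorem}

Combining this with Theorem~\ref{locord} answers question~(A).

\begin{corollary}\label{char}
For a Polish group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is isomorphic to a closed subgroup of $\Map(S)$ for some surface $S$;
\item $G$ is isomorphic to a closed subgroup of $\Map(L)$;
\item $G$ is locally ordered.
\end{enumerate}
Moreover, $L$ is universal, as is every surface with an absorbing end.
\end{corollary}

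\subsection{Preliminaries}

We use the classification of surfaces~\cite{Ri}. An orientable surface is determined by its genus and by the pair consisting of its end space and the closed subset of nonplanar ends. Every pair consisting of a compact, totally disconnected metrizable space and a closed subset occurs.

Let $\Gamma$ be the graph of Theorem~\ref{graph}. For each vertex $v$ take a copy $P_v$ of the piece in Example~\ref{piece}, and choose an order isomorphism from the star of $v$ to the set of gaps of $P_v$. For each edge $e$ take a copy $B_e$ of the band $B=(0,1)\times[0,1]$. Glue $(0,1)\times\{1\}$ to the gap of the initial half-edge of $e$ by the increasing affine map. Glue $(0,1)\times\{0\}$ to the gap of the terminal half-edge by the decreasing affine map. The result is a connected oriented surface $M$ without boundary, in which the pieces and bands form a locally finite family.

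An element $g\in G$ maps $B_e$ to $B_{ge}$ by the identity of $B$. It maps $P_v$ to $P_{gv}$ by $\varphi\times\id$, where $\varphi$ realizes the induced bijection of gaps. These maps agree along the gaps, since they are affine there. They define an action of $G$ on $M$ by orientation-preserving homeomorphisms.

For each edge $e$, let $\lambda_e$ be the gap of its initial half-edge. This is a properly embedded line, which we coorient toward $B_e$. If $e'\ne e$ has the same initial and terminal vertices as $e$, let $\gamma_{e,e'}$ be a loop that runs forward through $B_e$ and returns through $B_{e'}$. Its algebraic intersection number is $1$ with $\lambda_e$, is $-1$ with $\lambda_{e'}$, and is $0$ with all the other lines.

\begin{lemma}\label{LN}
The surface $M$ is homeomorphic to $L$.
\end{lemma}

\begin{proof}
Choose a finite set $F$ of vertices, a finite set of edges with endpoints in $F$, and a small $\delta>0$. In each chosen band take the rectangle $[\delta,1-\delta]\times[0,1]$. These rectangles meet the gaps of $P_v$ in finitely many closed intervals $I$. For $v\in F$ put
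$$K_v=[\varepsilon,1-\varepsilon]^2\cup\bigcup_I\bigl(I\times[0,\varepsilon]\bigr),$$
where $\varepsilon$ is so small that each $I$ lies in $[\varepsilon,1-\varepsilon]$. Let $K$ be the union of the rectangles and the sets $K_v$. Every compact subset of $M$ lies in a compact set of this form.

We claim that $M\sm K$ is connected. Let $M'$ be the union of the pieces $P_w$, $w\notin F$, and the bands joining two such pieces. It misses $K$ and is connected, by Theorem~\ref{graph}(2). Each component of $P_v\sm K_v$, $v\in F$, contains all the gaps in some nonempty open interval of the star of $v$. By Theorem~\ref{graph}(1), one of these gaps belongs to an edge leading out of $F$. The band of that edge joins the component to $M'$ without meeting $K$. Finally, each component of a set $B_e\sm K$ meets either $M'$ or one of the sets $P_v\sm K_v$. This proves the claim.

Thus $M$, which is noncompact, has one end. The loops $\gamma_{e,e'}$ show that $H_1(M)$ has infinite rank, so the genus is infinite.
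\end{proof}

\begin{lemma}\label{backforth}
Let $x$ be an absorbing end of $S$ and put $Y=E(S)\sm\{x\}$. Then $Y$ is homeomorphic to $\N\times Y$ by a map preserving planarity and nonplanarity.
\end{lemma}

\begin{proof}
By hypothesis, a compact open subset of $Y$ has a copy in $Y$ outside any given compact set. The same then holds for a finite disjoint union of such subsets. Hence every compact open subset of either $Y$ or $\N\times Y$ has a copy in the other space outside any given compact set.

Exhaust both spaces by sequences of compact open sets. Starting with the empty map, alternately extend the domain and the range to include the next member of the corresponding sequence. At each step, the new part is matched with a copy disjoint from what has already been used. The union of these maps is the required homeomorphism.
\end{proof}

\subsection{The proof of Theorem~\ref{embed}}

We first modify $M$ to obtain $S$. Let $x$ and $Y$ be as in Lemma~\ref{backforth}. If $Y$ is empty, no modification is needed. Otherwise $Y$ is noncompact, and we partition it into nonempty compact open sets $Y_i$, $i\in\N$. Choose a surface $\Sigma_i$ with end space $Y_i$ and the prescribed nonplanar ends. Let $B_i'$ be the connected sum of $B$ with $\Sigma_i$, taken in the interior of $B$.

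By Theorem~\ref{graph}(4), there is a $G$-invariant function $e\mapsto i(e)\in\N$ taking each value infinitely often. Replace each band $B_e$ by a copy of $B'_{i(e)}$. The group $G$ acts on the new surface by the same formulas. The connected sums are taken along a locally finite family of disks in the one-ended surface $M$. So the new end space is the one-point compactification of $\N\times Y$, and the added end is nonplanar. By Lemma~\ref{backforth} and the classification, the new surface is homeomorphic to $S$. We identify it with $S$ and keep the names of the bands, lines and loops.

\begin{proof}[Proof of Theorem~\ref{embed}]
Let $\rho:G\to\Map(S)$ be the induced homomorphism. Consider a closed curve $\gamma$ transverse to the gaps. It meets finitely many bands, and the subgroup $U\le G$ fixing the corresponding edges is open. An element of $U$ is the identity on these bands. It also preserves each piece $P_v$ adjacent to them and fixes the endpoints of the arcs of $\gamma$ in $P_v$. Since $P_v$ is simply connected, $U$ fixes the free homotopy class of $\gamma$. (A curve meeting no band is null homotopic.) By Proposition~\ref{topology}, $\rho$ is continuous.

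Conversely, let $O$ be a neighborhood of the identity in $G$. Choose an edge $e$ whose stabilizer lies in $O$, and another edge $e'$ with the same initial and terminal vertices. The stabilizer $U'$ of the oriented free homotopy class of $\gamma_{e,e'}$ is open in $\Map(S)$. The group $G$ permutes the cooriented lines, and $\lambda_e$ is the only one having intersection number $1$ with this loop. Hence $\rho(g)\in U'$ implies $ge=e$. Thus $\rho^{-1}(U')\subset O$.

It follows that $\rho$ is injective and is a homeomorphism onto its image. A Polish subgroup of a Polish group is closed.
\end{proof}

\begin{remark}
The case of discrete $G$ and $S=L$ is contained in~\cite{APV}. The construction there glues surfaces along a Cayley graph and produces isometries. Our construction also glues along a graph, but its vertex stabilizers may be uncountable, and they act on the pieces through the invariant orders.
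\end{remark}

\section{Universal Surfaces}

\begin{theorem}\label{class}
Let $S$ have at most countably many ends. The following are equivalent:
\begin{enumerate}
\item $S$ is universal;
\item every countable group is isomorphic to a subgroup of $\Map(S)$;
\item $S$ has infinite genus, and exactly one end of $S$ has a finite $\Map(S)$-orbit.
\end{enumerate}
\end{theorem}

For a surface without planar ends, the condition on the ends in~(3) says that $E(S)$ is homeomorphic to an ordinal of the form $\omega^\alpha+1$, or is a single point.

The \emph{rank} of a point of $E(S)$ will mean its Cantor--Bendixson rank. A nonempty closed subset of a countable compact space contains points of a largest rank, and only finitely many of them.

\begin{lemma}\label{absorb}
If $S$ has countably many ends and satisfies \emph{(3)}, then its end $x$ with finite orbit is absorbing.
\end{lemma}

\begin{proof}
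The end $x$ is fixed by $\Map(S)$. In any nonempty closed invariant set of ends, the points of largest rank form a finite invariant set. So every such set contains $x$. In particular, $x$ is nonplanar, and the orbit of every other end accumulates at $x$.

Let $W\subset E(S)\sm\{x\}$ be nonempty, compact and open, and let $O$ be a neighborhood of $x$. We induct on the largest rank of a point of $W$. Let $y_1,\dots,y_p$ be the points of $W$ of that rank. Choose mapping classes $f_i$ such that the points $f_i(y_i)$ are distinct and lie in the interior of $O\sm\{x\}$. Choose disjoint clopen neighborhoods $W_i\subset W$ of the $y_i$ whose images $f_i(W_i)$ are disjoint and lie in $O\sm\{x\}$. The rest of $W$ is empty or has smaller largest rank. By induction it has a copy in $O\sm(\{x\}\cup\bigcup_i f_i(W_i))$.
\end{proof}

For the converse we need a group that preserves a partition of the ends in every action with two fixed ends. We use Kazhdan's property~(T) for discrete groups. Such a group is finitely generated, its subgroups of finite index have property~(T), and its affine isometric actions on Hilbert spaces have fixed points~\cite{BHV}. The next lemma iterates a standard consequence for almost invariant sets; compare~\cite{Co}.

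\begin{lemma}\label{transfix}
Let a group $G$ with property~\emph{(T)} act by homeomorphisms on a countable compact Hausdorff space $E$, fixing distinct points $x_1,x_2$. Then some $G$-invariant clopen set contains $x_1$ but not $x_2$.
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set. For a clopen set $U$ containing $x_1$ but not $x_2$, let $D(U)$ be the union of the symmetric differences $sU\sd U$ over the generators $s$. Suppose that the compact set $D(U)$ is never empty. Choose $U$ so that the largest rank $\beta$ of a point of $D(U)$ is as small as possible. Let $E_\beta$ be the set of all points of rank $\beta$.

Each set $gU\sd U$ is covered by finitely many translates of $D(U)$, so it meets $E_\beta$ in a finite set. Hence $g\mapsto 1_{gU}-1_U$, restricted to $E_\beta$, is a cocycle with values in $\ell^2(E_\beta)$. By property~(T), there is an invariant function $u$ on $E_\beta$ with $u-1_U\in\ell^2(E_\beta)$. The invariant set $J=\{u>1/2\}$ differs from $U\cap E_\beta$ by a finite set $F$. We may add fixed points to $J$ or remove them, so we may assume $x_1,x_2\notin F$.

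Choose disjoint clopen neighborhoods $O_y$ of the points $y\in F$ that avoid $x_1,x_2$ and contain no other point of rank at least $\beta$. Put $U'=U\sd\bigcup_yO_y$. This set still contains $x_1$ and not $x_2$. It meets $E_\beta$ in $J$ and agrees with $U$ in all higher ranks. Thus every point of $D(U')$ has rank less than $\beta$, a contradiction.
\end{proof}

Write $\Lambda=(\Z/2)\wr\Z=\F_2[t,t^{-1}]\rtimes\langle\tau\rangle$, where $\tau$ acts as multiplication by $t$. Every subgroup of finite index in $\Lambda$ contains a subgroup isomorphic to $\Lambda$. Indeed, it contains some $\tau^N$, $N>0$, and some nonzero Laurent polynomial $p$, and the polynomials $t^{Nj}p$, $j\in\Z$, are linearly independent.

The obstruction is the following theorem, which is proved in Section~\ref{nonuniv}.

\begin{theorem}\label{lamp}
Let $S$ have infinite type and let $U$ be a nonempty proper clopen subset of $E(S)$. The stabilizer of $U$ in $\Map(S)$ has no subgroup isomorphic to $\Lambda$.
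\end{theorem}

If $S$ has finitely many ends, the stabilizer of an end has finite index. This gives the answer to question~(B).

\begin{corollary}\label{finends}
If $S$ has infinite genus and exactly $n$ ends, $2\le n<\infty$, then $\Map(S)$ does not contain $(\Z/2)\wr\Z$.
\end{corollary}

We will use the Nielsen realization theorem of S.~Afton, D.~Calegari, L.~Chen and R.~A.~Lyman~\cite{ACCL}.

\begin{theorem}[Afton--Calegari--Chen--Lyman]\label{nielsen}
If $S$ has infinite type, every finite subgroup of $\Map(S)$ lifts isomorphically to a group of isometries of some hyperbolic metric on $S$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{class}]
Lemma~\ref{absorb} and Corollary~\ref{char} show that (3) implies~(1). Since $\Map(L)$ contains every countable group, (1) implies~(2).

Assume~(2). A countable group has only countably many finitely generated subgroups, whereas there are uncountably many isomorphism classes of finitely generated groups. So $S$ has infinite type. If its genus were finite, Theorem~\ref{nielsen} would give faithful actions of all the groups $(\Z/2)^k$ on its end compactification, a closed surface. The Riemann--Hurwitz formula excludes this for large $k$. Hence the genus is infinite.

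The ends of largest rank have finite orbits. Suppose that two distinct ends $x_1,x_2$ have finite orbits. The group $G=\SL_3(\F_2[t,t^{-1}])$ is generated by elementary matrices and has property~(T)~\cite{EJ}. It contains a copy of $\Lambda$, generated by $I+E_{12}$ and $\operatorname{diag}(t,1,t^{-1})$. Embed $G$ in $\Map(S)$. A subgroup $G_0$ of finite index fixes $x_1$ and $x_2$. By Lemma~\ref{transfix}, it preserves a nonempty proper clopen set of ends. But $G_0$ contains a copy of $\Lambda$, contrary to Theorem~\ref{lamp}.
\end{proof}

\begin{remark}
Corollary~\ref{finends} cannot be explained by any one finite subgroup. If there are no planar ends, every finite group occurs~\cite{APV}. What matters is that $\Lambda$ contains groups of order $2^k$ generated by words whose length is linear in $k$.
\end{remark}

\section{The Nonuniversal Surfaces}\label{nonuniv}

To prove Theorem~\ref{lamp}, we attach an invertible antisymmetric matrix to a finite subgroup of $\Lambda$. The generators of this subgroup will commute with the matrix up to errors of small rank. The following lemma shows that this is impossible. Its proof adapts the idea behind M.~S.~Liv\v{s}ic's generalized Cayley--Hamilton theorem~\cite{LKMV}, namely that finite-rank data confine the joint spectrum of two commuting operators to an algebraic curve.

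\begin{lemma}\label{rank}
Let $A=(\Z/2)^{2l}$ have standard generators $a_0,\dots,a_{2l-1}$, acting on $\mathcal H=\R^A$ by the regular representation. Let $T$ be an antisymmetric operator on $\mathcal H$ with $\rank(a_jT-Ta_j)\le\sigma$ for all $j$. Then, with $r=2l\sigma$,
$$\rank T\le2\bigl(r^3+2^lr\bigr).$$
\end{lemma}

\begin{proof}
Put $X=\sum_{j<l}2^ja_j$ and $Y=\sum_{j<l}2^ja_{l+j}$. The characters of $A$ give an orthonormal basis of common eigenvectors $e_{xy}$, with $Xe_{xy}=xe_{xy}$ and $Ye_{xy}=ye_{xy}$. The pairs $(x,y)$ form a $2^l\times2^l$ grid in $\R^2$, and each occurs once. The subspace
$$\mathcal W=\bigl\{([X,T]v,[Y,T]v):v\in\mathcal H\bigr\}\subset\mathcal H\oplus\mathcal H$$
has dimension at most $r$. For indeterminates $\xi,\eta$, consider the family of linear maps
$$\Theta(\xi,\eta):\mathcal W\to\mathcal H,\qquad(p,q)\mapsto(Y-\eta)p-(X-\xi)q.$$
Its matrix entries are polynomials of degree at most one. Let $s\le r$ be its rank over $\R(\xi,\eta)$, and let $\Delta$ be a nonzero $s\times s$ minor, with $\Delta=1$ if $s=0$. Cramer's rule gives at most $r$ polynomial vectors $(p_i,q_i)\in\mathcal W[\xi,\eta]$ of degree at most $s$ that are annihilated by $\Theta$. Their values span $\ker\Theta(x,y)$ at every point where $\Delta(x,y)\ne0$.

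Take the coordinate of $e_{x'y'}$ in the identity $(Y-\eta)p_i=(X-\xi)q_i$. The polynomials $y'-\eta$ and $x'-\xi$ are coprime. Hence there is $R_i\in\mathcal H[\xi,\eta]$, of degree less than $s$, with
$$p_i=(X-\xi)R_i,\qquad q_i=(Y-\eta)R_i.$$
The coefficients of all the $R_i$ span a subspace $\mathcal H_0$ of dimension at most $r^3$.

Now let $(x,y)$ be a grid point with $\Delta(x,y)\ne0$ and put $e=e_{xy}$. The vector
$$([X,T]e,[Y,T]e)=((X-x)Te,(Y-y)Te)$$
lies in $\ker\Theta(x,y)$. It therefore equals $((X-x)R,(Y-y)R)$ for some $R\in\mathcal H_0$. Then $Te-R$ is annihilated by both $X-x$ and $Y-y$, so it is a multiple of $e$.

A nonzero polynomial of degree at most $r$ vanishes at no more than $2^lr$ points of the grid. Consequently $T=D+T'$, where $D$ is diagonal in our orthonormal basis and $\rank T'\le r^3+2^lr$. Since $T$ is antisymmetric, $2T=T'-(T')^{\mathsf T}$, and the bound follows.
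\end{proof}

The matrix comes from the quadratic term of the Magnus expansion. Let $A$ be a finite set, $F(A)$ the free group on $A$, and $(e_x)$ the standard basis of $\R^A$. Write $u\wedge v=uv^{\mathsf T}-vu^{\mathsf T}$. Pairs consisting of a vector and an antisymmetric matrix form a group under
$$(v,T)(v',T')=(v+v',\,T+T'+v\wedge v').$$
Sending $x\in A$ to $(e_x,0)$ defines a homomorphism $w\mapsto(\bar w,\omega(w))$ on $F(A)$. Explicitly,
$$\omega(x_1^{\varepsilon_1}\cdots x_N^{\varepsilon_N})=\sum_{i<j}\varepsilon_i\varepsilon_j\,e_{x_i}\wedge e_{x_j}.$$

\begin{lemma}\label{area}
Let $w\in F(A)$.
\begin{enumerate}
\item If $w'$ is a conjugate of $w$ times a product of $h$ commutators, then $\rank(\omega(w')-\omega(w))\le2h+2$.
\item If $|A|$ is even and each letter has exponent sum $1$ in $w$, then $\omega(w)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplication rule gives $\omega(uwu^{-1})=\omega(w)+2\bar u\wedge\bar w$. It also shows that multiplying by $[u,v]$ adds $2\bar u\wedge\bar v$ to $\omega$. This proves~(1).

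In~(2), each letter occurs an odd number of times. Every off-diagonal entry of $\omega(w)$ is therefore a sum of an odd number of terms $\pm1$. So $\omega(w)\equiv J+I\pmod2$, where all entries of $J$ equal $1$. As $|A|$ is even, $(J+I)^2\equiv I\pmod 2$, and the determinant is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lamp}]
Suppose that $\Lambda\le\Map(S)$ preserves $U$. Choose a closed subsurface $H\subset S$ with compact boundary whose set of ends is $U$. The class $[\partial H]\in H_1(S;\Z)$ depends only on $U$, so it is $\Lambda$-invariant. Let $c$ be a conjugacy class in $\pi_1(S)$ representing it.

For homologous conjugacy classes $c',c''$, let $d(c',c'')$ be the least $h$ such that a representative of $c''$ equals a representative of $c'$ times $h$ commutators. The function $d$ is finite, symmetric and invariant under mapping classes, and it satisfies the triangle inequality. Let $a_j\in\Lambda$ be the element $t^j$, so that $a_j=\tau^ja_0\tau^{-j}$. If $C=\max\{d(c,a_0c),d(c,\tau c)\}$, then
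\begin{equation}\label{linear}
d(c,a_jc)\le(2j+1)C\qquad(j\ge0).
\end{equation}

Fix $l\ge1$ and let $A=\langle a_0,\dots,a_{2l-1}\rangle\cong(\Z/2)^{2l}$. By Theorem~\ref{nielsen}, realize $A$ by orientation-preserving isometries. Then $S\to S/A$ is a finite branched cover of surfaces with closed discrete branch set. The $A$-invariant set $\bigcup_{a\in A}aH$ differs from $H$ by a relatively compact set. Its image in $S/A$ has compact frontier, and neither this image nor its complement is relatively compact. Choose a properly embedded line in $S/A$ that avoids the branch set, with one tail in the image and the other in the complement.

The preimage of this line consists of disjoint properly embedded lines $\ell_x$, $x\in A$, which we index so that $a\ell_x=\ell_{ax}$. Each has one tail in $H$ and one outside $H$. We may coorient them invariantly so that each has algebraic intersection number $1$ with $c$.

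Recording signed crossings with these lines defines a homomorphism $\phi:\pi_1(S)\to F(A)$. On conjugacy classes it is equivariant, where $A$ acts on $F(A)$ by permuting the letters. Let $w$ be the image of a representative of $c$, and put $T=\omega(w)$. Each letter has exponent sum $1$ in $w$. By Lemma~\ref{area}(2),
$$\rank T=4^l.$$

By~\eqref{linear} and equivariance, for $j<2l$ the word $a_j\cdot w$ is a conjugate of $w$ times at most $4lC$ commutators. Also $\omega(a_j\cdot w)=a_jTa_j^{-1}$. Lemma~\ref{area}(1) gives
$$\rank(a_jT-Ta_j)\le8lC+2.$$
We conclude from Lemma~\ref{rank} that
$$4^l\le2\bigl(r^3+2^lr\bigr),\qquad r=2l(8lC+2).$$
The constant $C$ does not depend on $l$, so this inequality fails for large $l$.
\end{proof}

\end{document}
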